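\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{S^{[n]}}
\newcommand{\Spn}{{S'}^{[n]}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\title[Sharp bounds for non-natural automorphisms]{Sharp bounds for non-natural automorphisms of Hilbert schemes of points on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
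Let $S$ be a projective K3 surface of any Picard rank, and let $\Delta=|\disc\NS(S)|$. We prove that every isomorphism $\Sn\to\Spn$ is natural if $\Delta<8n-12$. For $n\ge101$, every automorphism of $\Sn$ is natural if $\Delta<18n-16$. Both bounds are sharp. For Picard rank one and degree $2t$, we replace the system of Pell equations in Cattaneo's criterion by one continued fraction. We also solve the criterion for $2\le t\le(n-1)^2/4$: a non-trivial automorphism exists exactly when $t=(n-1)k^2+1$ with $k\ge3$. The constant $1/4$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

All K3 surfaces are complex and projective. Throughout, $n\ge2$ and
\[m=n-1.\]
An isomorphism $\Sn\to\Spn$ between Hilbert schemes of points on K3 surfaces is \emph{natural} if it is induced by an isomorphism $S\to S'$. We say that $\Sn$ \emph{admits a non-natural isomorphism} if there is a non-natural isomorphism $\Sn\to\Spn$ for some K3 surface $S'$, possibly $S$ itself. We write $\rho$ for the Picard rank of $S$, and $\Delta=|\disc\NS(S)|$. If $\rho=1$, we write $\Pic(S)=\Z H$ with $H$ ample and $H^2=2t$, so that $\Delta=2t$.

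\subsection*{Previously known results}
Let $\rho=1$ and $t\ge2$. Extending the case $n=2$ of \cite{BCNS}, Cattaneo \cite{Cat} showed that $\Aut(\Sn)$ is trivial or generated by a non-natural involution. His main theorem \cite[Theorem 6.4]{Cat} decides between the two cases. It involves several Pell equations and, in its condition (iii), the minimal solutions of about $n^2/8$ further generalized Pell equations. His explicit results for general $n$ are:
\begin{itemize}
\item $\Aut(\Sn)$ is trivial for $2\le t\le2n-3$;
\item $\Aut(\Sn)$ is non-trivial for $t=mk^2+1$ with $k\ge(n+3)/2$.
\end{itemize}
He observed that for $n\le12$, $n\ne2,4$, the least $t$ giving an involution with invariant lattice $\langle2\rangle$ is $9n-8$. He suggested that the bound on $k$ might therefore be improved.

Beri and Cattaneo \cite{BC} later classified the birational automorphisms, extending the case $n=2$ of \cite{DM}. For biregularity they refer to the same condition (iii) and the same two bounds. Pell-type criteria for $\Sn$ and $\Spn$ to be birational or isomorphic, again for $\rho=1$, are given in \cite{MMY,Zuf,BC}. For $t=4n-3$, Beri and Manivel \cite{BeM} expect the invariant class of the birational involution to be nef, and they checked this by computer for $n\le200$.

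For $\rho\ge2$ there are results on particular Picard lattices, for example \cite{Ogu,Yoon}. The general naturality and reconstruction theorems of Belmans--Oberdieck--Rennemo \cite{BOR} and Sarkar \cite{Sar} exclude K3 surfaces. I know of no earlier result showing, for an arbitrary K3 surface, that $\Aut(\Sn)=\Aut(S)$ for large $n$.

\subsection*{New results}
The first theorem removes the hypothesis $\rho=1$ and gives optimal constants. It should be compared with the earlier range $\rho=1$, $\Delta\le4n-6$.

\begin{mainthm}\label{A}
Let $S$ be a K3 surface of any Picard rank.
\begin{enumerate}
\item Let $n\ge2$ and $\Delta\le8n-12$. Then $\Sn$ admits a non-natural isomorphism if and only if $\rho=1$ and $\Delta=8n-12$. In particular, for all $n>(\Delta+12)/8$ we have $\Aut(\Sn)=\Aut(S)$, and $\Sn\cong\Spn$ implies $S\cong S'$.
\item Let $n\ge101$ and $\Delta\le18n-16$. Then $\Sn$ admits a non-natural isomorphism if and only if $\rho=1$ and
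\[\Delta\in\{8n-12,\ 8n-4,\ 18n-24,\ 18n-16\}.\]
It has a non-natural automorphism if and only if $\rho=1$ and $\Delta=18n-16$.
\end{enumerate}
\end{mainthm}

I do not claim that $101$ is optimal. Some restriction on $n$ is needed in (2), as the example $(n,t)=(11,73)$ of \cite{Cat} shows.

The second theorem solves Cattaneo's criterion in a range of degrees that is quadratic in $n$.

\begin{mainthm}\label{B}
Let $\rho=1$.
\begin{enumerate}
\item Let $t=mk^2+1$ with $k\ge1$. Then $\Aut(\Sn)\ne\{\id\}$ if and only if $k\ge3$ or $(n,k)=(2,1)$.
\item Let $2\le t\le m^2/4$. Then
\[\Aut(\Sn)\ne\{\id\}\iff t=mk^2+1\ \text{ for some integer }k\ge3.\]
Moreover, $\Sn\cong\Spn$ for some $S'\not\cong S$ if and only if $t=mk^2+c$ for integers $k\ge2$ and $c$ with $c\mid k$ and $|c|\ge2$.
\item The first equivalence in (2) fails for infinitely many $n$ if $1/4$ is replaced by any larger constant.
\end{enumerate}
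In particular, for every $n\ge37$ the least $t\ge2$ with $\Aut(\Sn)\ne\{\id\}$ is $9n-8$.
\end{mainthm}

The proof of (1) also confirms the expectation of Beri and Manivel for all $n$ (Corollary \ref{cor:BeM}).

The third theorem covers all pairs $(n,t)$. For $Y\in\Z$, let $\alpha(Y)$ be the distance from $Y$ to $2m\Z$. Put $\omega=2\sqrt{mt}$. If $\omega$ is irrational, its minus continued fraction and its convergents $P_i=(X_i,d_i)$ are defined by
\begin{gather*}
\omega_1=\omega,\qquad b_i=\lceil\omega_i\rceil,\qquad \omega_{i+1}=1/(b_i-\omega_i),\\
P_{-1}=(0,-1),\qquad P_0=(1,0),\qquad P_i=b_iP_{i-1}-P_{i-2}.
\end{gather*}

\begin{mainthm}\label{C}
Let $\rho=1$ and $t\ge2$. If $mt$ is a square or $t<4n-6$, then $\Aut(\Sn)=\{\id\}$. Otherwise there is a first index $l\ge1$ with
\[X_l^2-4mt\,d_l^2\le\alpha(X_l)^2+4m,\]
and $\Aut(\Sn)\ne\{\id\}$ if and only if
\[X_l^2-4mt\,d_l^2=1,\qquad X_l\equiv\pm1\pmod{2m},\qquad X_l\equiv\pm1\pmod{2t},\]
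with independent signs. The first two of these conditions hold if and only if $\Sn$ admits a non-natural isomorphism.
\end{mainthm}

As in \cite{Cat,BC}, the geometric inputs are the Torelli theorem and the Bayer--Macr\`i description of the nef cone. We encode all walls by one piecewise linear function. A non-natural isomorphism then gives a nef class very close to the boundary of the positive cone. This forces large regions of $\NS(S)_\R$ to contain no non-zero lattice point, and packing bounds turn that into a lower bound for $\Delta$.

\section{Walls and non-natural isomorphisms}

We use the Beauville--Bogomolov form on $H^2(\Sn,\Z)=H^2(S,\Z)\oplus\Z\delta$. Here $2\delta$ is the class of the Hilbert--Chow divisor and $\delta^2=-2m$. Recall that $\Nef(\Sn)\cap\delta^\perp=\Nef(S)$, that an ample class $A-x\delta$ has $x>0$, and that $A-x\delta$ is ample if $A$ is ample on $S$ and $x>0$ is small.

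For $Y\in\Z$ put
\[F(Y)=\frac{Y^2-\alpha(Y)^2}{4m}.\]
For $j\in\Z$ we have
\begin{equation}\label{eq:F}
F(Y)=j(Y-mj)\ \text{ if }|Y-2mj|\le m,\qquad F(Y+2mj)=F(Y)+jY+mj^2.
\end{equation}
So $F(Y)$ is a non-negative integer, and it vanishes exactly when $|Y|\le m$. Also
\begin{equation}\label{eq:slope}
F(Y+1)\ge F(Y)+2\iff Y\ge3m.
\end{equation}

\begin{lemma}[Bayer--Macr\`i]\label{lem:walls}
The ample cone of $\Sn$ is a connected component of the complement, in the positive cone, of the hyperplanes
\[W(C,Y)=\{A-x\delta:\ A\in\NS(S)_\R,\ x\in\R,\ A\cdot C=xY\},\]
where $(0,0)\ne(C,Y)\in\NS(S)\times\Z$ and $C^2\ge2F(Y)-2$. We call these hyperplanes \emph{walls}.
\end{lemma}

\begin{proof}
Let $v=(1,0,-m)$ in the algebraic Mukai lattice. Identify $\NS(\Sn)$ with $v^\perp$ by $A-x\delta\mapsto(x,-A,mx)$. By \cite[Theorem 12.1]{BM}, the ample cone is a chamber for the hyperplanes $w^\perp$, where $w\ne0$ is an algebraic Mukai vector with $w^2\ge-2$ and $|(w,v)|\le m$.

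Write $w=(r,-C,Y-mr)$. Then $(w,v)=2mr-Y$. For each $Y$ there is an $r$ with $|2mr-Y|\le m$, and for any such $r$ we have $w^2=C^2-2F(Y)$ by \eqref{eq:F}. Finally, $w$ pairs with $(x,-A,mx)$ to give $A\cdot C-xY$.
\end{proof}

\begin{lemma}[Torelli]\label{lem:torelli}
A Hodge isometry $\psi:H^2(\Spn,\Z)\to H^2(\Sn,\Z)$ equals $f^*$ for an isomorphism $f:\Sn\to\Spn$ if and only if it maps some ample class to an ample class and
\[\psi(\delta')\equiv\pm\delta\pmod{2mH^2(\Sn,\Z)}.\]
The isomorphism $f$ is natural if and only if $f^*\delta'=\delta$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.3]{Mar}, $\psi$ comes from an isomorphism if and only if it is a parallel transport operator taking an ample class to an ample class. A deformation from $S$ to $S'$ gives a parallel transport operator taking $\delta$ to $\delta'$. By \cite[Lemma 9.2]{Mar}, the monodromy group consists of the orientation-preserving isometries that act by $\pm1$ on the discriminant group, which is generated by $\delta/2m$. A Hodge isometry taking an ample class to an ample class preserves orientation. This proves the first assertion.

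If $f^*\delta'=\delta$, then $f^*$ restricts to a Hodge isometry $H^2(S',\Z)\to H^2(S,\Z)$ that identifies the nef cones. It is therefore induced by an isomorphism $g:S\to S'$. Since $\Aut(\Sn)$ acts faithfully on $H^2$ \cite[Proposition 10]{Bea}, we get $f=g^{[n]}$. The converse is clear. (For automorphisms this criterion is due to Boissi\`ere and Sarti \cite{BS}.)
\end{proof}

\begin{prop}\label{prop:key}
Let $f:\Sn\to\Spn$ be non-natural. Then $\pm f^*\delta'=2mD-X\delta$, where $D\in\NS(S)$ and $X=2mr+\varepsilon$ with $r\ge2$ and $\varepsilon=\pm1$. We have
\[X^2-2mD^2=1,\qquad D^2=2r(mr+\varepsilon)\ge8m-4.\]
Moreover, there is a nef class $A-\delta$, with $A\in\NS(S)_\R$, having the following properties.
\begin{enumerate}
\item[(a)] $A\cdot D=X$ and $A^2=2m+\eta$, with $0<\eta\le1/D^2$.
\item[(b)] Let $0\ne C\in\NS(S)$ with $A\cdot C\ge0$. Define the \emph{type} of $C$ to be the integer $j\ge0$ with $(2j-1)m\le A\cdot C<(2j+1)m$. Then
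\begin{equation}\label{eq:key}
(C-jA)^2\le2j-4+j^2\eta.
\end{equation}
If $j=1$ and equality holds, then $C$ is proportional to $D$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\delta_1=f^*\delta'$. By Lemma \ref{lem:torelli}, $\delta_1\ne\delta$. Ample classes pair positively with both $\delta$ and $\delta_1$, so $\delta_1\ne-\delta$. Hence $\delta_1$ is not proportional to $\delta$. By Lemma \ref{lem:torelli} we can write $\pm\delta_1=2mD-X\delta$ with $D\ne0$, $X>0$ and $\alpha(X)=1$. The equation $\delta_1^2=-2m$ reads $X^2-2mD^2=1$, that is, $D^2=2F(X)$. Thus $\delta_1^\perp=W(D,X)$ is a wall.

The face $f^*\Nef(S')$ of $\Nef(\Sn)$ contains a non-empty open subset of $\delta_1^\perp$ consisting of classes of positive square. Choose a point of this subset that lies on no other wall. Since $\delta^\perp=W(0,1)$ is a wall, we can rescale the point to the form $A-\delta$. Then $A\cdot D=X$, and $\eta:=A^2-2m>0$. The Hodge index inequality $X^2\ge A^2D^2$ gives $\eta D^2\le1$.

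We claim that
\begin{equation}\label{eq:star}
C\ne0,\quad Y\in\Z,\quad 0\le A\cdot C<Y\quad\Longrightarrow\quad C^2\le2F(Y)-4.
\end{equation}
Suppose that $E$ is effective and $E^2\ge2F(Y')-2$. The linear form $B-x\delta\mapsto B\cdot E-xY'$ is positive for $B$ ample and $x$ small. By Lemma \ref{lem:walls} it is non-negative on the nef cone, so $A\cdot E\ge Y'$. If \eqref{eq:star} fails, then $C^2\ge2F(Y)-2\ge-2$, so $C$ or $-C$ is effective. Taking $(E,Y')=(C,Y)$ or $(-C,1)$ respectively contradicts $0\le A\cdot C<Y$. This proves the claim.

Apply \eqref{eq:star} to $(D,X+1)$. It gives $F(X+1)\ge F(X)+2$, so $X\ge3m$ by \eqref{eq:slope}. Since $\alpha(X)=1$, we can write $X=2mr+\varepsilon$ with $r\ge2$. The formula for $D^2$ and part (a) follow.

For (b), take $Y=\lfloor A\cdot C\rfloor+1$. Then $|Y-2mj|\le m$, and \eqref{eq:star} gives
\[C^2\le2j(Y-mj)-4\le2j(A\cdot C+1-mj)-4.\]
This is \eqref{eq:key}. If $j=1$ and equality holds, then $A\cdot C=Y-1$ and $C^2=2F(Y-1)-2$. So $A-\delta$ lies on the wall $W(C,Y-1)$. This wall must be $W(D,X)$, and so $C$ is proportional to $D$.
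\end{proof}

\begin{cor}\label{cor:rk1}
If $\rho=1$ and $\Sn$ admits a non-natural isomorphism, then $mt$ is not a square and $t\ge4m-2$.
\end{cor}

\begin{proof}
Here $D=dH$ with $d>0$, and $X^2-4mtd^2=1$. So $mt$ is not a square. Since $D^2\ge2t$, we have $(A\cdot H)^2=2t(2m+\eta)\le4mt+1$.

Suppose $t<4m$. Then $A\cdot H<4m$, so $H$ has type $j\le2$. As $(H-jA)^2\ge0$ and $\eta\le1/4$, inequality \eqref{eq:key} forces $j=2$. It then reads $A\cdot H\ge2m+t/2$. Squaring gives $(2m-t/2)^2\le1$, so $t\ge4m-2$.
\end{proof}

\section{Picard rank one}

In this section $\rho=1$, and $h$ denotes $H$ viewed in $\NS(\Sn)$. For $t\ge2$ the group $\Aut(S)$ is trivial \cite[Corollary 15.2.12]{Huy}, so every non-trivial automorphism of $\Sn$ is non-natural.

For $P=(X,d)\in\Z^2$ put $N(P)=X^2-4mtd^2$ and $\alpha(P)=\alpha(X)$. The line $W(dH,X)$ is spanned by $Xh-2td\delta$, a class of square $2tN(P)$. The map $(X,d)\mapsto Xh-2td\delta$ identifies
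\[K=\{(X,d)\in\R^2:X>\omega|d|\}\]
with the positive cone, and $P_0=(1,0)$ with $h$. Call $P\in K\cap\Z^2$ a \emph{wall point} if
\begin{equation}\label{eq:wallpt}
F(X)\le td^2+1,\qquad\text{equivalently}\qquad N(P)\le\alpha(P)^2+4m.
\end{equation}
By Lemma \ref{lem:walls}, the walls meet $K$ exactly in the rays through wall points.

Call $P=(X,d)\in K\cap\Z^2$ with $d>0$ a \emph{Hilbert--Chow point} if $N(P)=\alpha(P)=1$ and the open cone spanned by $P_0$ and $P$ contains no wall point. Such a $P$ is a primitive wall point, and $P_0,P$ span the nef cone. In particular there is at most one Hilbert--Chow point.

Parts (1) and (2) of the next lemma are in substance known \cite{Cat,MMY,BC}. We include a proof in our notation.

\begin{lemma}\label{lem:HC}
\leavevmode
\begin{enumerate}
\item $\Sn$ admits a non-natural isomorphism if and only if there is a Hilbert--Chow point $P=(X,d)$.
\item In that case, for any non-natural $\Sn\to\Spn$, we have $S'\cong S$ if and only if $X\equiv\pm1\pmod{2t}$.
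\item In that case, every wall point is a positive integer multiple of a lattice point $P'$ with $N(P')=\alpha(P')=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f$ be non-natural, with $D=dH$ and $X$ as in Proposition \ref{prop:key}. The nef cone is bounded by $\delta^\perp$ and $(f^*\delta')^\perp$, so $(X,d)$ is a Hilbert--Chow point.

Conversely, let $(X,d)$ be a Hilbert--Chow point. Put $\delta_1=2mdh-X\delta$ and $h_1=Xh-2td\delta$. Then $\delta_1^2=-2m$, and all pairings with $\delta_1$ are divisible by $2m$. Hence $H^2(\Sn,\Z)=\delta_1^\perp\oplus\Z\delta_1$, and $\delta_1^\perp$ is even and unimodular of signature $(3,19)$. Its algebraic part is $\Z h_1$. By surjectivity of the period map there are a K3 surface $S'$ and a Hodge isometry $H^2(S',\Z)\to\delta_1^\perp$ taking the ample generator $h'$ to $h_1$. Extend it by $\delta'\mapsto\delta_1$. For small $x>0$, the image $h_1-x\delta_1$ of $h'-x\delta'$ lies in the open cone spanned by $h$ and $h_1$, so it is ample. Lemma \ref{lem:torelli} gives a non-natural isomorphism.

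(2) For any non-natural $f$ we have $f^*\delta'=\pm\delta_1$, so $H^2(S',\Z)\cong\delta_1^\perp$. Thus $S'\cong S$ if and only if there is a Hodge isometry $H^2(S,\Z)\to\delta_1^\perp$ with $h\mapsto h_1$. The transcendental lattice $T$ has odd rank, so such an isometry acts on it by a sign $\sigma$ \cite[Corollary 3.3.5]{Huy}. The lattice $H^2(S,\Z)$ is generated by $T$ and one class $\xi=h/2t+\tau$ with $\tau\in T_\Q$. The rational isometry defined by $\sigma$ and $h\mapsto h_1$ sends $\xi$ to
\[\sigma\xi+\frac{X-\sigma}{2t}\,h-d\delta.\]
So it is integral if and only if $X\equiv\sigma\pmod{2t}$. In that case it is onto $\delta_1^\perp$, by unimodularity.

(3) The map $(X',d')\mapsto(XX'+4mtdd',\,dX'+Xd')$ multiplies $X'+d'\omega$ by the unit $X+d\omega>1$. It preserves $\Z^2$, $K$, $N$ and $\alpha$, and it sends $P_0$ to $P$. The translates under its powers of the half-open cone from $P_0$ to $P$ tile $K$. So every wall point is a translate of a multiple of $P_0$.
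\end{proof}

\subsection{Proof of Theorem \ref{C}}
The function $\sqrt N$ is superadditive on $K$, by the reverse triangle inequality, while $\alpha$ is subadditive. Let $Q,Q'\in K\cap\Z^2$. If $Q$ is not a wall point and $N(Q')\ge\alpha(Q')^2$, then
\begin{equation}\label{eq:add}
\sqrt{N(Q+Q')}>\sqrt{\alpha(Q)^2+4m}+\alpha(Q')\ge\sqrt{\alpha(Q+Q')^2+4m}.
\end{equation}
So $Q+Q'$ is not a wall point.

\begin{lemma}\label{lem:chain}
Let $l\ge2$. Let $Q_0=P_0,Q_1,\dots,Q_l\in K\cap\Z^2$ satisfy $\det(Q_{i-1},Q_i)=1$ for $1\le i\le l$. Suppose that $N(Q_l)=\alpha(Q_l)=1$ and that none of $Q_1,\dots,Q_{l-1}$ is a wall point. Then $Q_l$ is a Hilbert--Chow point.
\end{lemma}

\begin{proof}
A lattice point in the open cone spanned by $Q_0$ and $Q_l$ is a non-negative integer combination of two consecutive $Q_i$. Some $Q_i$ with $0<i<l$ has a positive coefficient in this combination. All the $Q_i$ satisfy $N\ge\alpha^2$. Now apply \eqref{eq:add} repeatedly.
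\end{proof}

The first assertion of Theorem \ref{C} follows from Corollary \ref{cor:rk1}. So let $\omega$ be irrational and $t\ge4m-2$.

It is classical that $\det(P_{i-1},P_i)=1$ and that $X_i/d_i$ decreases to $\omega$. Hence every lattice point of $K$ with $d\ge0$ is a non-negative integer combination of $P_i$ and $P_{i+1}$, for some $i\ge0$. As $N(P_i)\ge1$, superadditivity shows that every such point with $N=1$ is itself some $P_i$. Pell's equation $N=1$ has a positive solution, which is a wall point. So the index $l$ exists.

If there is a Hilbert--Chow point, it is one of the $P_i$, and by its definition it is $P_l$. Conversely, suppose $N(P_l)=\alpha(P_l)=1$. If $l\ge2$, then $P_l$ is a Hilbert--Chow point by Lemma \ref{lem:chain}.

If $l=1$, then $d_1=1$ and $X_1^2=4mt+1\ge(4m-1)^2$, so $X_1\ge3m$. By \eqref{eq:slope}, $F(X_1+1)\ge F(X_1)+2=t+2$. Thus $P_0+P_1$ is not a wall point. By \eqref{eq:add}, no lattice point of the open cone spanned by $P_0$ and $P_1$ is a wall point. So $P_1$ is a Hilbert--Chow point. Lemma \ref{lem:HC} completes the proof. \qed

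\medskip
For example, let $(n,t)=(4,19)$. Then $P_i=(15i+1,i)$ and $N(P_i)=1+3i(10-i)$ for $0\le i\le10$. For $1\le i\le9$ this is at least $28>m^2+4m$, so $l=10$. Since $X_{10}=151$ is $1$ modulo $6$ and $-1$ modulo $38$, there is an involution, in agreement with the table in \cite{Cat}.

\subsection{Proof of Theorem \ref{B}}
Let $k\ge1$ be an integer. Write $t=mk^2+c$, and write a lattice point as $P=(2mkd+e,\,d)$. By \eqref{eq:F},
\begin{equation}\label{eq:shift}
F(X)-td^2=F(e)+d(ke-cd),\qquad N(P)=e^2+4md(ke-cd),\qquad\alpha(P)=\alpha(e).
\end{equation}

\begin{prop}\label{prop:family}
Let $t=mk^2+c\ge1$, where $c$ is a positive or negative divisor of $k$. Put
\[P^*=\Bigl(\frac{2t}{|c|}-\sgn c,\ \frac{k}{|c|}\Bigr).\]
Then $P^*$ is a Hilbert--Chow point, except in the following three cases:
\[c=-1;\qquad(c,k)=(1,2);\qquad(c,k)=(1,1)\text{ and }m\ge2.\]
In these cases there is no Hilbert--Chow point, and the open cone spanned by $P_0$ and $P^*$ contains exactly one wall point, namely $(2mk+(c+1)/k,\ 1)$.
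\end{prop}

\begin{proof}
The point $P^*$ has $e=\sgn c$ and $ke=cd$, so $N(P^*)=\alpha(P^*)=1$. The open cone spanned by $P_0$ and $P^*$ is given by $d>0$ and $ke-cd>0$. By \eqref{eq:wallpt} and \eqref{eq:shift}, a lattice point of this cone is a wall point if and only if
\[d=1,\qquad ke=c+1,\qquad|e|\le m.\]
Since $c\mid k$, this forces $c=\pm1$. For $c=-1$ we get $e=0$. For $c=1$ we get $(k,e)=(2,1)$, or $(k,e)=(1,2)$ with $m\ge2$. In each of these cases the wall point is primitive, spans a boundary ray of the nef cone, and has $N=e^2+4m>1$. So there is no Hilbert--Chow point.
\end{proof}

For $c=1$ we have $P^*=(2t-1,k)$. Together with Lemma \ref{lem:HC}, this proves Theorem \ref{B}(1). For $(c,k)=(1,2)$ the wall point is $(t,1)$, which corresponds to the class $t(h-2\delta)$. This gives the following statement, which removes the hypothesis in \cite[Theorem 1.3]{BeM}.

\begin{cor}\label{cor:BeM}
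For every $n\ge2$ and $t=4n-3$, the cone $\Nef(\Sn)$ is spanned by $h$ and $h-2\delta$. In particular, $h-2\delta$ is nef and big.
\end{cor}

The main step for Theorem \ref{B}(2) is the following converse to Proposition \ref{prop:family}.

\begin{prop}\label{prop:converse}
Suppose that $t\le m^2/4$ and that there is a Hilbert--Chow point. Then $t=mk^2+c$ for some $k\ge1$ and some divisor $c$ of $k$.
\end{prop}

\begin{proof}
Choose $k\ge1$ with $mk(k-1)<t\le mk(k+1)$, and put $c=t-mk^2$. As $mt$ is not a square, $0<|c|\le mk$. Also
\begin{equation}\label{eq:mk}
m\ge4t/m>4k(k-1).
\end{equation}

It suffices to find a wall point with $d\ge1$ and $|e|\le m$. Indeed, by Lemma \ref{lem:HC}(3) we may then divide it by a positive integer to reach $N=\alpha=1$, still with $|e|\le m$. Then $|e|=1$, and \eqref{eq:shift} gives $ke=cd$. So $c\mid k$.

If $|c|\le m$, take $(d,e)=(k,c)$. Then $X>0$, $N=c^2>0$ and $F(X)=td^2$, so this is a wall point.

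Now suppose $|c|>m$. Put
\[d=\lfloor mk/|c|\rfloor,\qquad e=\lfloor cd/k\rfloor,\qquad X=2mkd+e.\]
Then $1\le d\le k-1$, $|e|\le m$ and $ke\le cd$, so $F(X)\le td^2$. It remains to show that $X>\omega d$. Put $u=|\sqrt t-k\sqrt m|$, so that $u^2=2mk^2+c-k\omega$. Since $e\ge(cd-k+1)/k$, we have
\[X-\omega d\ge\frac{du^2-(k-1)}{k}.\]

Assume for a contradiction that $du^2\le k-1$. Put $x=\sqrt{(k-1)/d}$. As $u^2$ is irrational, $u<x$. Using $2\sqrt t\le m$, we get
\[|c|=u(\sqrt t+k\sqrt m)\le u(2\sqrt t+u)<x(m+x).\]
If $d=k-1$, this says $|c|<m+1$, which is false. So $d\le k-2$, and therefore $k\ge3$ and $x^2\ge1+1/d$.

From $mk<(d+1)|c|<(d+1)x(m+x)$ and $k=dx^2+1$ we obtain
\[m(dx-1)(x-1)<(d+1)x^2\le2(k-1).\]
If $d=1$, then $(dx-1)(x-1)\ge(\sqrt2-1)^2>1/6$. If $d\ge2$, concavity of the square root gives $x-1\ge(\sqrt2-1)/d$, and $dx-1\ge d/2$. So again $(dx-1)(x-1)>1/6$. Hence $m<12(k-1)\le4k(k-1)$, contradicting \eqref{eq:mk}.
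\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Here $m\ge3$. By Propositions \ref{prop:family} and \ref{prop:converse}, a Hilbert--Chow point $(X,d)$ exists if and only if $t=mk^2+c$ with $c\mid k$, and either $|c|\ge2$, or $c=1$ and $k\ge3$. If $c=1$, then $X=2t-1$. If $|c|\ge2$, then $1<X\le t+1<2t-1$, so $X\not\equiv\pm1\pmod{2t}$. Now apply Lemma \ref{lem:HC}.
\end{proof}

The last sentence of Theorem \ref{B} follows from (1) and (2), because $9m\le m^2/4$ for $m\ge36$.

\begin{proof}[Proof of Theorem \ref{B}(3)]
For $k\ge3$ put
\[q=2k-1,\qquad m=q^2+1,\qquad b=km+q,\qquad t=\frac{b^2+1}{m}=mk^2+m+q.\]
These degrees belong to the family with birational involutions in \cite[Proposition 2.6(ii)]{BC}, where biregularity is obtained for $k\ge(n+3)/2$. We have $t\not\equiv1\pmod m$, and $t/m^2\to1/4$ as $k\to\infty$. So it suffices to show that $\Aut(\Sn)\ne\{\id\}$.

Let $Q_i=(2bi+1,i)$ for $0\le i\le b$. Then $\det(Q_{i-1},Q_i)=1$ and $N(Q_i)=1+4i(b-i)$. The last point is $Q_b=(2mt-1,b)$. The first coordinates of $Q_i$ and $Q_{b-i}$ add up to $2mt$, so both $N$ and $\alpha$ are symmetric under $i\mapsto b-i$. We also have
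\[\alpha(Q_i)\le\min(2qi+1,\,m),\qquad N(Q_i)=(2qi+1)^2+4mi(k-i).\]
For $1\le i\le k-1$ this gives $N(Q_i)\ge\alpha(Q_i)^2+8m$. For $k\le i\le b/2$ we have
\[N(Q_i)\ge N(Q_k)=(m+q)^2>m^2+4m.\]
So none of $Q_1,\dots,Q_{b-1}$ is a wall point. By Lemma \ref{lem:chain}, $Q_b$ is a Hilbert--Chow point. Its first coordinate is $-1$ modulo $2t$, so Lemma \ref{lem:HC} gives a non-natural automorphism.
\end{proof}

\section{Arbitrary Picard rank: proof of Theorem \ref{A}}

First let $\rho=1$. Part (1) follows from Corollary \ref{cor:rk1}, Lemma \ref{lem:HC} and Proposition \ref{prop:family} with $(c,k)=(-2,2)$. In part (2) we have $t\le9m+1\le m^2/4$, and $t=1$ is excluded by Corollary \ref{cor:rk1}. Theorem \ref{B}(2) leaves exactly
\[t=4m-2,\quad4m+2,\quad9m-3,\quad9m+1,\]
and only the last value gives an automorphism.

From now on assume that $\rho\ge2$ and that $\Sn$ admits a non-natural isomorphism. We must prove that
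\[\Delta>8m-4\ \text{ for all }m\ge1,\qquad\Delta>18m+2\ \text{ for }m\ge100.\]
Let $A,D,X,r,\varepsilon,\eta$ be as in Proposition \ref{prop:key}. Note that $m\eta\le m/(8m-4)\le1/4$.

Put $a=\sqrt{2m+\eta}$. Choose coordinates $(\lambda,y)\in\R\times\R^{\rho-1}$ on $\NS(S)_\R$ in which the intersection form is $\lambda^2-|y|^2$ and $A=(a,0)$. For the Euclidean norm $\|(\lambda,y)\|^2=\lambda^2+|y|^2$, the lattice $\NS(S)$ has covolume $\sqrt\Delta$. By \eqref{eq:key}, a non-zero lattice point with $\lambda\ge0$ and of type $j$ satisfies
\begin{equation}\label{eq:region}
|y|^2\ge(\lambda-ja)^2+4-2j-j^2\eta.
\end{equation}

Type $0$ means $\lambda<m/a$, and type at most $1$ means $\lambda<3m/a$. Also $a<3m/a$. It follows from \eqref{eq:region} that the following cylinders contain no non-zero lattice point:
\begin{align*}
Z_1&=\{|\lambda|<m/a,\ |y|<2\},\\
Z_2&=\{|\lambda|<3m/a,\ |y|<\sqrt{2-\eta}\},\\
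Z_3&=\{|\lambda|<a-\sqrt{2+\eta},\ |y|<2\}.
\end{align*}

\subsection{Packing bounds}
Let $\beta_k$ be the largest centre density of a sphere packing of $\R^k$, that is, the largest number of disjoint unit balls per unit volume. We use the classical facts
\[\beta_1=\frac12,\qquad\beta_2=\frac1{\sqrt{12}},\qquad\beta_k<\frac14\quad(3\le k\le19).\]
The last is Rogers' bound \cite{Rog}; see \cite[Table 1.2]{CS}, or \cite{CE} for stronger bounds. Recall that $\rho\le20$.

\begin{lemma}\label{lem:pack}
Put $k=\rho-1$ and let $\ell,R>0$. If $\{|\lambda|<\ell,\ |y|<R\}$ contains no non-zero lattice point, then
\[\Delta\ge\ell^2(R/2)^{2k}\beta_k^{-2}.\]
\end{lemma}

\begin{proof}
The lattice translates of $\{|\lambda|<\ell/2,\ |y|<R/2\}$ are disjoint. Their union has density $\ell v_k(R/2)^k/\sqrt\Delta$, where $v_k$ is the volume of the unit ball in $\R^k$. Each hyperplane $\lambda=\text{const}$ meets the union in a packing of equal balls. So the density is at most $v_k\beta_k$.
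\end{proof}

For $\rho=2$ and $\rho=3$, apply the lemma to $Z_2$. Using $\frac34(2-\eta)>1$ when $\rho=3$, we get in both cases
\[\Delta\ge\frac{9m^2(2-\eta)}{2m+\eta}\ge9m(1-\eta)\ge9m-\frac94>8m-4.\]
For $\rho\ge4$, apply it to $Z_1$:
\[\Delta\ge\frac{16m^2}{2m+\eta}\ge8m-4\eta>8m-4.\]
This proves Theorem \ref{A}(1).

For part (2), let $m\ge100$ and assume for a contradiction that $\Delta\le18m+2$. Then
\begin{equation}\label{eq:num}
a>14.14,\qquad\eta<0.0013,\qquad\Delta<9.01a^2,\qquad\sqrt\Delta<3.002a.
\end{equation}
We shall use the following consequences of $a>14.14$:
\begin{equation}\label{eq:num2}
12(a-1.42)^2>9.7a^2,\qquad10(a-0.71)^2>9.02a^2.
\end{equation}
If $\rho\ge3$, Lemma \ref{lem:pack} applied to $Z_3$ gives $\Delta\ge12(a-1.42)^2$. This contradicts \eqref{eq:num} and \eqref{eq:num2}.

\subsection{The case $\rho=2$}\leavevmode

\emph{Step 1: a lattice point near $A$.}
By Minkowski's theorem there is a primitive lattice point $C$ with
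\[|y(C)|\le\sqrt3,\qquad0\le\lambda(C)\le\sqrt{\Delta/3}<1.74a.\]
Since $1.74a^2<5m$, its type is at most $2$. By \eqref{eq:region}, type $0$ would give $y(C)^2\ge4$, and type $2$ would give $y(C)^2\ge(0.26a)^2-4\eta>13$. So $C$ has type $1$, and \eqref{eq:region} gives
\[|\lambda(C)-a|<1.01,\qquad y(C)\ne0.\]

\emph{Step 2: a second such point.}
Complete $C$ to a basis $C,\kappa$ of $\NS(S)$ with $|\lambda(\kappa)|\le\lambda(C)/2$. The determinant of this basis is $\pm\sqrt\Delta$, so
\[|y(\kappa)|\le\frac{\sqrt\Delta}{\lambda(C)}+\frac{\sqrt3}2<\frac{3.002a}{a-1.01}+\frac{\sqrt3}2<4.1.\]
Since $a-|\lambda(\kappa)|>6.5$, inequality \eqref{eq:region} shows that $\kappa$ or $-\kappa$ has type $0$. Therefore $s:=-\kappa^2$ is an even integer, and
\[4\le s\le16,\qquad|\lambda(\kappa)|<3.6,\qquad|y(\kappa)|\ge2,\qquad\|\kappa\|^2<32.\]
Choose the sign of $\kappa$ so that $y(\kappa)$ and $y(C)$ have opposite signs, and put $C'=C+\kappa$. Then $y(C')$ has the sign of $y(\kappa)$. Also $|\lambda(C')-a|<4.61<a/3$, so $C'$ has type $1$.

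\emph{Step 3: $s=8$.}
Put $u=C-A$ and $u'=C'-A$. By \eqref{eq:key},
\begin{equation}\label{eq:uu}
u^2\le-2+\eta,\qquad{u'}^2\le-2+\eta.
\end{equation}
The vectors $-u$, $u'$ and $\kappa$ have negative square, and their $y$-coordinates have the same sign. Hence $u\cdot\kappa>0>u'\cdot\kappa$.

Let $p$ be the real vector with $p^2=1$, $p\cdot\kappa=0$ and $p\cdot A>0$. Write
\[z:=\tfrac12(u+u')=\zeta p+\tau\kappa.\]
As $u=z-\kappa/2$ and $u'=z+\kappa/2$, the signs above give $|\tau|<1/2$. One of $u^2,{u'}^2$ equals $\zeta^2-s(\frac12-|\tau|)^2$. So \eqref{eq:uu} yields
\begin{equation}\label{eq:zeta}
\zeta^2+\frac{s|\tau|}2\le\zeta^2+s|\tau|(1-|\tau|)\le\frac s4-2+\eta.
\end{equation}
In particular $s\ge8$.

The Gram determinant of $C,\kappa$ gives $\Delta=s(C\cdot p)^2$. By the Hodge index inequality,
\[C\cdot p=A\cdot p+\zeta\ge a-|\zeta|.\]
If $s=10$, then $|\zeta|<0.71$ by \eqref{eq:zeta}. If $12\le s\le16$, then $|\zeta|<1.42$. In both cases \eqref{eq:num2} gives $\Delta>9.02a^2$, contradicting \eqref{eq:num}. So $s=8$.

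\emph{Step 4: the case $s=8$.}
Now \eqref{eq:zeta} gives $\zeta^2+4|\tau|\le\eta$. We have $p=\pm(y(\kappa),\lambda(\kappa))/\sqrt8$, so $\|p\|<2$. Hence
\[\|z\|\le2\sqrt\eta+\sqrt{32}\,\eta/4<3\sqrt\eta.\]
From $\eta\le1/(2r(mr-1))$ and $r\ge2$ we get $r^2\eta\le1/(2m-1)<1/14^2$. So $\|rz\|<3/14$. Moreover,
\[|\lambda(D-rA)|=\frac{|\varepsilon-r\eta|}a<\frac2{14},\qquad y(D)^2=\frac{X^2}{a^2}-D^2<\frac{X^2}{2m}-D^2=\frac1{2m}<\frac1{14^2}.\]
So $\|D-rA\|<3/14$.

Put $B=C+C'=2A+2z$. The lattice vector
\[2D-rB=2(D-rA)-2rz\]
has Euclidean norm less than $12/14$. It therefore lies in $Z_1$, so it is zero. Hence
\[B^2=4D^2/r^2=8m+8\varepsilon/r.\]
On the other hand, $B^2=2C^2+2{C'}^2+8$ is divisible by $4$. As $r\ge2$, this forces $r=2$ and $B=D$. Then
\[z^2=(D/2-A)^2=(2m+\varepsilon)-(4m+\varepsilon)+(2m+\eta)=\eta,\]
and so $u^2+{u'}^2=2z^2+\kappa^2/2=2\eta-4$. Both inequalities in \eqref{eq:uu} are therefore equalities. By Proposition \ref{prop:key}(b), both $C$ and $C'$ are proportional to $D$. This is impossible, since they form a basis of $\NS(S)$. The proof of Theorem \ref{A} is complete. \qed

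\end{document}
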